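\documentclass[pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\mr}{\mathsf{r}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact delay times in disordered wave guides:\\
Transmission, reflection and stored energy from diffusion to localization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The total delay time of a wave in a disordered medium does not depend on disorder, but its division between transmission and reflection does. For localized waves in multimode guides this division has been calculated from the self-consistent theory of localization. Here we obtain it exactly in the random-matrix (DMPK) model, for any length $L$, any number of modes $N$, and all three symmetry classes. The weighted delay in transmission equals $\xi/v$ times the gain in mean conductance produced by pinning one transmission eigenvalue at unity, where $\xi$ is the localization length and $v$ the mode velocity. In the localized regime it saturates at $\xi/v$, with an exponentially small error bounded uniformly in $N$. The self-consistent theory gives twice this value when its diffusion coefficient is taken to be static, and zero when it is not. The same delay time fixes the width of the step in the energy density, which grows as $\sqrt{L\xi/2}$. For broken time-reversal symmetry we give the delays and the whole energy profile in closed form.
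\end{abstract}

\maketitle

\section{Introduction}

A wave that enters a lossless disordered medium leaves it after a mean time fixed by the density of states alone. This invariance was found for random walks \cite{blanco}, was extended to waves \cite{pierrat}, and survives Anderson localization. Localization shows up instead in the way the total delay is shared between transmitted and reflected waves. Van Tiggelen, Skipetrov and Page \cite{vsp} calculated the two shares, the weighted delay times $\av{T(t)t}$ and $\av{R(t)t}$, from the self-consistent theory with a position-dependent diffusion coefficient \cite{prl2000,prl2004}. For a quasi-1D guide whose length $L$ far exceeds the localization length $\xi$, they found that transmission carries a fraction $2\xi/L$ of the delay, and that the energy density drops in a step of width $\xi$ in the middle of the sample. Their formulas neglect the frequency dependence of the diffusion coefficient, which they restored numerically. The self-consistent theory is itself approximate. It is known to fail at long times \cite{zhang09} and deep inside localized samples \cite{tian}.

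Can these quantities be found without such approximations? The standard model of a weakly disordered guide is the random-matrix theory of Dorokhov, Mello, Pereyra and Kumar (DMPK) \cite{dmpk,rmp}. Exact dynamical results for this and related models mostly concern reflection from a guide that is semi-infinite or closed at one end \cite{tc,bb,gt,fyod}, or the typical delay in transmission \cite{schomerus}. (A finite-length solution with absorption, for broken time-reversal symmetry, has been announced in Ref.~\cite{fyod2}.) The weighted delay of localized waves is dominated by rare resonances. Its statistics have been measured \cite{chabanov}, and described in 1D by a resonance model \cite{bolton}. The mean energy density is known exactly for one mode \cite{gazaryan}. For several modes there are partial results \cite{my} and an asymptotic form of the diffusion coefficient \cite{tian}. We know of no exact expression for either quantity in a multimode guide at arbitrary $L/\xi$.

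In this work we first relate the delay times to the correlation between the density of states and the determinant of the transmission matrix. We then calculate this correlation exactly. The outcome, Eq.~(\ref{main}), expresses both delay times through two stationary conductances. We apply it to the localized and diffuse regimes and to the stored energy, compare it with the self-consistent theory, and work out examples in closed form.

\section{Friedel identity in random-matrix theory}

We consider a guide with $N$ propagating modes of velocity $v$, disordered for $0<z<L$ and matched to ideal leads. The scatterers are not resonant, so frequency enters only through propagation phases. In the DMPK model, disjoint segments are independent. The distribution of a segment depends only on its length. It is invariant under exchange of the two ends, under time reversal, and under unitary changes of the mode basis at either end. The index $\beta$ equals $1$ for reciprocal waves, $2$ for broken time-reversal symmetry, and $4$ in the symplectic class, where $N$, traces and determinants count each Kramers pair once. We set
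\begin{equation}
\theta=\beta/2,\qquad \kappa=1+\theta(N-1),\qquad \xi=\kappa\ell,\qquad u=L/\xi ,
\end{equation}
with $\ell$ the mean free path. The typical transmission then decays as $e^{-L/\xi}$.

Let $\mt$ and $\mr$ be the transmission and reflection matrices for incidence from the left, and write the eigenvalues of $\mr^\dagger\mr$ as $\lambda_j/(1+\lambda_j)$. Suppose that a lossless segment of length $\xi u$ is placed in front of any scatterer, absorbing or not. The mean of a symmetric function $f(\lambda)$ is then $e^{u\cL}f$, evaluated at the $\lambda_j$ of that scatterer \cite{rmp,bpb}, where
\begin{equation}\label{gen}
\cL=\sum_{j}\frac1J\,\partial_j\,\lambda_j(1+\lambda_j)J\,\partial_j,\qquad
J=\prod_{j<k}|\lambda_j-\lambda_k|^{\beta},
\end{equation}
and $\partial_j=\partial/\partial\lambda_j$. An ideal lead has $\lambda=0$. Without absorption the transmission eigenvalues are $T_j=1/(1+\lambda_j)$ and the conductance is $g=\sum_jT_j$.

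As in Ref.~\cite{vsp}, the weighted delay in transmission is the first time moment of the mean transmitted flux,
\begin{equation}
\av{T(t)t}=\frac1N\sum_{j,k}\Big\langle|\mt_{jk}|^2\,\frac{d\arg\mt_{jk}}{d\omega}\Big\rangle
=-\frac1N\,\partial_s\av{\tr\mt^\dagger\mt}\big|_{s=0},
\end{equation}
where the frequency is continued to $\omega+is/2$. The same definition applies in reflection. We also need the time $t_W=d\arg\det\mt/d\omega$. It is $\pi$ times the density of states and is measurable \cite{davy}. By the Cauchy-Riemann equations,
\begin{equation}
t_W=\partial_sY\big|_{s=0},\qquad Y=-\ln\det\mt^\dagger\mt .
\end{equation}

The shift $is/2$ multiplies the amplitude of a wave crossing a layer $dz$ by $e^{-\epsilon/2}$, with $\epsilon=s\,dz/v$. To first order in $s$ the layers contribute additively. We may therefore place a single absorbing layer at depth $z$ and integrate over $z$ afterwards, as in the theory of partial densities of states \cite{gcb}. Put $u_1=z/\xi$ and $u_2=(L-z)/\xi$. Let $\mt_1,\mt_2$ be the transmission matrices of the left and right parts, and $\mr_1,\mr_2$ their reflection matrices seen from the layer. With $A=\mr_1\mr_2$,
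\begin{equation}\label{rho}
\mt=e^{-\epsilon/2}\,\mt_2(1-e^{-\epsilon}A)^{-1}\mt_1,\qquad
\rho(z)\equiv\partial_\epsilon Y\big|_{0}=\re\tr\frac{1+A}{1-A}.
\end{equation}
The overall phase of $A$ is uniformly distributed, so $\av{\rho}=N$. We define $\Phi(u_1,u_2)=-\partial_\epsilon\av{\tr\mr^\dagger\mr}|_0$ and $\Phi_T=-\partial_\epsilon\av{\tr\mt^\dagger\mt}|_0$. Then
\begin{equation}\label{local}
t_W=\int_0^L\frac{dz}{v}\,\rho,\qquad
\av{R(t)t}=\int_0^L\frac{dz}{Nv}\,\Phi,\qquad
\av{T(t)t}=\int_0^L\frac{dz}{Nv}\,\Phi_T .
\end{equation}
Derivatives in $\epsilon$ commute with all averages below. Indeed, $\|(1-e^{-\epsilon}A)^{-1}\|\le2(1+\sum_j\lambda_j)$ in terms of the $\lambda_j$ of the right part. These have finite moments of all orders, because $\cL$ does not raise the degree of a symmetric polynomial.

Let each mode on the left carry unit incident flux. The sum $\Phi+\Phi_T$ is the mean flux absorbed per unit $\epsilon$, which is the sum of the right- and left-going fluxes at $z$. We denote it by $2Nw(z)$, so that the mean energy per unit length is $2Nw(z)/v$. If both sides are illuminated, unitarity of the two parts shows that the right-going flux is $\tr[(1-A)^{-1}(1-AA^\dagger)(1-A^\dagger)^{-1}]=\rho$. The left-going flux is also $\rho$. The mean transmission is the same in both directions for every $\epsilon$, by time-reversal invariance of the ensemble. Hence $\Phi(u_1,u_2)+\Phi(u_2,u_1)+2\Phi_T=2N$, which gives
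\begin{equation}\label{w}
w(z)=\frac12+\frac{\Phi(u_1,u_2)-\Phi(u_2,u_1)}{4N},\qquad 0\le w\le1,
\end{equation}
and the Friedel identity
\begin{equation}\label{friedel}
\av{T(t)t}+\av{R(t)t}=L/v .
\end{equation}

If the modes have different velocities $v_j$, then $\epsilon$ becomes a diagonal matrix. The averages we study are linear in this matrix and invariant under permutations of the modes at depth $z$. All results therefore hold with $1/v=N^{-1}\sum_j1/v_j$. In a thick 3D guide with wave velocity $v_E$ this gives $v=v_E/2$, and Eq.~(\ref{friedel}) becomes the result $2L/v_E$ of Ref.~\cite{vsp} for isotropic incidence.

\section{Delay time and transmission determinant}

Equation (\ref{friedel}) fixes only the sum of the two delays. In this section we show that the correlation of $t_W$ with $Y$ separates them, and we calculate this correlation.

\subsection{Reduction to a covariance}

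Define $y(\lambda)=\sum_j\ln(1+\lambda_j)=-\ln\det(1-\mr^\dagger\mr)$. Without absorption, $Y=y$. Place a lossless segment in front of a scatterer with matrices $\mt,\mr$, and put $M=(1-\mr_1\mr)^{-1}\mt_1$. Then $\mt$ becomes $\mt M$. Since the net flux through the segment is conserved, $1-\mr^\dagger\mr$ becomes $M^\dagger(1-\mr^\dagger\mr)M$. Thus \emph{a lossless segment leaves $Y-y$ unchanged}.

The function $J$ is homogeneous of degree $\theta N(N-1)$, so Eq.~(\ref{gen}) gives
\begin{equation}\label{Ly}
\cL y=N\kappa,\qquad \cL y^2-2y\cL y=2\sum_j\frac{\lambda_j}{1+\lambda_j}.
\end{equation}
As the left part grows, $Y$ therefore has a constant drift, and $\partial\var Y/\partial u_1=2\av{\tr\mr^\dagger\mr}$ for every $\epsilon$. At $u_1=0$ the layer only shifts $Y$ by $N\epsilon$ and does not affect its variance. Integrating over $u_1$ and differentiating at $\epsilon=0$, we find
\begin{equation}\label{K}
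K(u_1,u_2)\equiv\cov[Y,\rho(z)]=-\int_0^{u_1}du'\,\Phi(u',u_2).
\end{equation}
By Eq.~(\ref{local}), $\cov(Y,t_W)$ is then $-\xi/v$ times the integral of $\Phi$ over the triangle $u_1,u_2\ge0$, $u_1+u_2\le u$. It follows that
\begin{equation}\label{Rcov}
\av{R(t)t}=-\frac1N\frac{d}{du}\cov(Y,t_W).
\end{equation}

We shall obtain this covariance from the generating function $\av{t_We^{-\nu Y}}$. The absorbing layer multiplies $\mr_2$ by $e^{-\epsilon}$. To first order it changes $\lambda_j$ by $-2\epsilon\lambda_j(1+\lambda_j)$, and it changes $Y-y$ from $0$ to $\epsilon\sum_j(1+2\lambda_j)$. We introduce
\begin{equation}
V=2\sum_j\lambda_j(1+\lambda_j)\partial_j,\qquad U=\sum_j(1+2\lambda_j).
\end{equation}
Averaging first over the left part and then over the right part gives
\begin{align}
\nu\av{\rho\,e^{-\nu Y}}&=\big[e^{u_2\cL}(V+\nu U)\,e^{u_1\cL}e^{-\nu y}\big]_{\lambda=0},\label{ins}\\
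\Phi(u_1,u_2)&=-\big[e^{u_2\cL}\,V\,e^{u_1\cL}g\big]_{\lambda=0}.\label{insg}
\end{align}
Direct differentiation shows that $\cL U=2\kappa U$ and $\cL(Uf)=U\cL f+f\cL U+2Vf$. Hence, as operators,
\begin{equation}\label{comm}
V=\tfrac12[\cL,U]-\kappa U .
\end{equation}

\subsection{Pinned wave guide and spherical functions}

The result will involve a second ensemble, which we call the \emph{pinned} guide and mark by a star. In it one eigenvalue is held at $\lambda_N=0$, so that $T_N=1$. The other $N-1$ start from zero and evolve with the operator $\cL_*$, obtained from Eq.~(\ref{gen}) by omitting the term $j=N$ and setting $\lambda_N=0$ in $J$. They still feel the repulsion of the pinned eigenvalue. We define $Y=y(\lambda)$ and $g=\sum_{j=1}^NT_j$ as before, counting the open channel. The first relation in Eq.~(\ref{Ly}) becomes $\cL_*y=N\kappa-1$, and the second is unchanged. Therefore
\begin{equation}\label{mom}
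\av{Y}-\av{Y}_*=u,\qquad
\frac{d}{du}(\var Y-\var_*Y)=2\big(\av{g}_*-\av{g}\big).
\end{equation}

The DMPK equation can be diagonalized by spherical functions \cite{caselle}. With $\lambda_j=\sinh^2(\chi_j/2)$, both $\cL$ and $\cL_*$ are Heckman-Opdam operators of type $BC_n$. Their multiplicities are $(g_1,g_2,g)=(m,\frac12,\theta)$ in the notation of Ref.~\cite{vde}. The ordinary guide has $(n,m)=(N,0)$ and the pinned guide has $(n,m)=(N-1,2\theta)$. Such operators generate well-defined diffusions \cite{schapira}. Put $b=(m+1)/2$ and $b_j=b+\theta(j-1)$ for $j=1,\dots,n$. The list of the $b_j$ for the pinned guide is the ordinary list without its first entry $\frac12$. We use three published results.

(i) For $x\in\mathbb C^n$ there is an eigenfunction $F_x(\lambda)$, with $F_x(0)=1$ and eigenvalue
\begin{equation}
E(x)=\sum_{j=1}^n(x_j^2-b_j^2).
\end{equation}
It is entire in $x$ and invariant under permutations and sign changes of the $x_j$. For bounded $\re x$, both $F_x$ and $\partial F_x/\partial\chi_j$ grow at most polynomially in $\lambda$ and $|x|$ \cite{opdam}. Since the $\lambda_j$ have finite moments, $e^{u\cL}F_x=e^{uE(x)}F_x$, and likewise for $\cL_*$.

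(ii) Let $\nu>2b_n$ and $a=\nu-b_n$. The spherical transform of $e^{-\nu y}$ is proportional to $\prod_j\Gamma(a\pm x_j)$. This is due to Unterberger and Upmeier \cite{uu} for symmetric domains, which cover $m=0$, and to Zhang for general multiplicities (Theorem 3.2 of Ref.~\cite{gzhang}). Here and below, $\pm$ inside a Gamma function means a product over both signs. The inversion formula \cite{opdam} then reads
\begin{equation}\label{berezin}
e^{-\nu y}=c\int dx\,\Omega(x)F_x(\lambda),\qquad
\Omega=\prod_j\frac{\Gamma(a\pm x_j)\,\Gamma(b\pm x_j)^2}{\Gamma(\pm2x_j)}
\prod_{j<k}\frac{\Gamma(\theta\pm x_j\pm x_k)}{\Gamma(\pm x_j\pm x_k)} .
\end{equation}
Each $x_j$ runs over the imaginary axis, where $\Omega$ decays exponentially. The constant $c$ will not be needed. Note that $a=\nu-\kappa+\frac12$ is the same for the two guides.

(iii) For the ordinary guide, $F_x$ obeys a difference equation in $x$, due to Chalykh \cite{chalykh} (see Sec.~5 of Ref.~\cite{vde}):
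\begin{equation}\label{pieri}
\sum_{j,\sigma}\frac{\frac12+\sigma x_j}{\sigma x_j}\,\Pi_{j\sigma}\,(F_{x+\sigma e_j}-F_x)=4\sum_j\lambda_j\,F_x,\qquad
\Pi_{j\sigma}=\prod_{k\ne j}\frac{(\sigma x_j+\theta)^2-x_k^2}{x_j^2-x_k^2}.
\end{equation}
Here $\sigma=\pm1$ and $e_j$ is the $j$th unit vector.

\subsection{Integration over depth}

We first note that, for any number $\alpha$,
\begin{equation}\label{sum}
\sum_{j,\sigma}\frac{\alpha+\sigma x_j}{\sigma x_j}\,\Pi_{j\sigma}=2N .
\end{equation}
To see this, consider the rational function
\[
\frac{\zeta+\alpha}{\zeta+\theta/2}\prod_{k=1}^N\frac{(\zeta+\theta)^2-x_k^2}{\zeta^2-x_k^2}.
\]
Its residues at $\zeta=\sigma x_j$ are $\theta$ times the terms of Eq.~(\ref{sum}), and its residue at $-\theta/2$ is $\alpha-\theta/2$. All residues add up to the coefficient of $1/\zeta$ at infinity, which is $\alpha-\theta/2+2N\theta$.

With $\alpha=\frac12$, Eq.~(\ref{sum}) turns Eq.~(\ref{pieri}) into
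\[
UF_x=\sum_{j,\sigma}\frac{1+2\sigma x_j}{4\sigma x_j}\,\Pi_{j\sigma}F_{x+\sigma e_j}.
\]
Since $E(x+\sigma e_j)-E(x)=1+2\sigma x_j$, Eq.~(\ref{comm}) now gives
\begin{equation}\label{shift}
(V+\nu U)F_x=\sum_{j,\sigma}\big[E(x+\sigma e_j)-E(x)\big]\,C_{j\sigma}F_{x+\sigma e_j},\qquad
C_{j\sigma}=\frac{a+\sigma x_j}{4\sigma x_j}\,\Pi_{j\sigma}.
\end{equation}
This holds for any $\nu$, and $\sum_{j,\sigma}C_{j\sigma}=N/2$ by Eq.~(\ref{sum}).

We insert Eqs.~(\ref{berezin}) and (\ref{shift}) into Eq.~(\ref{ins}). The poles of $C_{j\sigma}$ are cancelled by zeros of $\Omega$, so each term converges absolutely. The integral over $u_1$ at fixed $u_1+u_2=u$ removes the difference of eigenvalues. The $2N$ terms $(j,\sigma)$ are equal by symmetry, and we obtain
\begin{equation}\label{I10}
\frac{v}{\xi}\,\nu\av{t_We^{-\nu Y}}=2Nc\,(I_1-I_0),\qquad
I_k=\int dx\,\Omega\,C_{N,+}\,e^{uE(x+ke_N)} .
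\end{equation}
The same symmetry, together with $\sum C_{j\sigma}=N/2$, gives
\begin{equation}\label{I0}
2Nc\,I_0=\tfrac12N\av{e^{-\nu Y}} .
\end{equation}

To evaluate $I_1$ we write $x=(x',\zeta)$ with $\zeta=x_N$. Using $\Gamma(\frac12\pm\zeta)^2/\Gamma(\pm2\zeta)=-4\pi\zeta\tan\pi\zeta$, we have
\begin{equation}\label{G}
\Omega\,C_{N,+}=-\pi\tan(\pi\zeta)\,\Gamma(a+1+\zeta)\Gamma(a-\zeta)\,\Omega'(x')
\prod_{k<N}\frac{\Gamma(\theta+1+\zeta\pm x_k)\,\Gamma(\theta-\zeta\pm x_k)}{\Gamma(1+\zeta\pm x_k)\,\Gamma(-\zeta\pm x_k)},
\end{equation}
where $\Omega'$ is the weight in Eq.~(\ref{berezin}) with $n=N-1$ and $b=\frac12$. This expression is odd under $\zeta\to-1-\zeta$. The same substitution turns $E(x+e_N)$ into $E(x)$. Hence $I_1$ equals $-I_0$ with the $\zeta$ contour displaced to $\re\zeta=-1$.

We move the contour back to the imaginary axis. In the strip $-1\le\re\zeta\le0$ the integrand decays at infinity. Because $a$ and $\theta$ are positive, its only singularity there is the pole of the tangent at $\zeta=-\frac12$. The residue of Eq.~(\ref{G}) at this pole is
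\[
\Gamma(a+\tfrac12)^2\,\Omega'(x')\prod_{k<N}\frac{\Gamma(\theta+\frac12\pm x_k)^2}{\Gamma(\frac12\pm x_k)^2}
=\Gamma(a+\tfrac12)^2\,\Omega_*(x'),
\]
where $\Omega_*$ is the weight of the pinned guide. Moreover, $E(x',-\frac12)=E_*(x')$. Thus $I_1+I_0$ is proportional to $\av{e^{-\nu Y}}_*$, with a coefficient independent of $u$. (For $N=1$ no integration remains and $\av{e^{-\nu Y}}_*=1$.)

By Eq.~(\ref{I0}), the right-hand side of Eq.~(\ref{I10}) is therefore $c'\av{e^{-\nu Y}}_*-N\av{e^{-\nu Y}}$. It vanishes at $u=0$, which fixes $c'=N$. We conclude that
\begin{equation}\label{master}
\nu\av{t_We^{-\nu Y}}=\frac{N\xi}{v}\Big[\av{e^{-\nu Y}}_*-\av{e^{-\nu Y}}\Big].
\end{equation}
We derived this for large $\nu$. Since $Y\ge0$, both sides are analytic for $\re\nu>0$, so it holds in that whole half-plane. Inverting the Laplace transform gives
\begin{equation}\label{cond}
\av{t_W\,\delta(Y-Y_0)}=\frac{N\xi}{v}\big[\mathrm{Prob}(Y>Y_0)-\mathrm{Prob}_*(Y>Y_0)\big].
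\end{equation}
The mean density of states of the samples with a given $\det\mt^\dagger\mt$ is thus determined by stationary transmission statistics.

\section{Quasi-1D transport}

\subsection{Delay time in reflection and transmission}

All moments of $Y$ and $t_W$ are finite, so we may expand Eq.~(\ref{master}) at $\nu=0$. The first order, combined with Eq.~(\ref{mom}), returns $\av{t_W}=NL/v$. The second order gives $\av{t_WY}=(N\xi/2v)(\av{Y^2}-\av{Y^2}_*)$, that is,
\begin{equation}
\cov(Y,t_W)=\frac{N\xi}{2v}\big(\var Y-\var_*Y-u^2\big).
\end{equation}
We differentiate with respect to $u$ and use Eqs.~(\ref{mom}), (\ref{Rcov}) and (\ref{friedel}). This yields our main result,
\begin{equation}\label{main}
\boxed{\;\av{T(t)t}=\frac{\xi}{v}\,\Delta(u),\qquad
\av{R(t)t}=\frac{L-\xi\Delta(u)}{v},\qquad
\Delta=\av{g}_*-\av{g}.\;}
\end{equation}
It holds for every $L$, every $N$, and $\beta=1,2,4$. Neither frequency nor absorption appears in $\Delta$.

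\subsection{Localized regime}

In a long guide we expect $\av{g}\to0$ and $\av{g}_*\to1$. To control both limits, put $c_j=\sqrt{T_j}$ and $S=\sum_jc_j\ge g$. Equation (\ref{gen}) gives
\begin{equation}
\cL S=-\frac14\sum_j(c_j+c_j^3)-\theta\sum_{j<k}c_jc_k\,\frac{1+c_jc_k}{c_j+c_k}.
\end{equation}
Clearly $\cL S\le-S/4$. We also have $1+c_jc_k\ge c_j+c_k$, $\theta\ge\frac12$ and $2\sum_{j<k}c_jc_k\ge S^2-S$, so that $\cL S\le-S^2/4$. Since $\av{S^2}\ge\av{S}^2$, this last bound implies $\av{S}\le4/u$. Applying the first bound from $u=4$ onwards, we get $\av{S}\le e^{1-u/4}$ for $u\ge4$.

For the pinned guide we restrict $S$ to $j<N$. The pinned eigenvalue only adds the negative term $-\theta S$ to $\cL_*S$, so the same bounds hold. Both $\av{g}$ and $\av{g}_*-1$ thus lie between $0$ and $e^{1-u/4}$, and
\begin{equation}\label{plateau}
\Big|\frac{v}{\xi}\av{T(t)t}-1\Big|\le e^{1-L/4\xi}\qquad(L\ge4\xi)
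\end{equation}
for all $N$ and $\beta$. The delay in transmission saturates at $\xi/v$, and the delay in reflection approaches $(L-\xi)/v$. The ratio of the transmitted to the total delay measures $\xi/L$ without any knowledge of $v$.

The resonance picture of localized transport \cite{azbel,bolton} offers a heuristic reading of this plateau. A mode with leakage rates $\Gamma_1,\Gamma_2$ adds $2\pi\Gamma_1\Gamma_2/(\Gamma_1+\Gamma_2)^2$ to the frequency integral of $N\av{T(t)t}$. There are $N/\pi v$ modes per unit length and frequency, and $\ln(\Gamma_2/\Gamma_1)$ grows on average by $2dz/\xi$ when a mode is displaced by $dz$. Integration over position gives $N\xi/v$.

\subsection{Diffuse regime}

For $N\to\infty$ and $u\ll1$ we can expand Eq.~(\ref{main}) by the usual method of moments \cite{ms,rmp}. This is an asymptotic expansion, and no other result depends on it. Let $p_k=\sum_jT_j^k$. The term $j=N$ of Eq.~(\ref{gen}) reduces to $\partial_N$ at $\lambda_N=0$. On functions of the $p_k$ we therefore have $\cL_*=\cL+\sum_kk\,\partial/\partial p_k$, with
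\[
\cL p_1=-\theta p_1^2-(1-\theta)p_2,\qquad
\cL p_2=2\theta p_1^2-4\theta p_1p_2+(1-\theta)(2p_2-4p_3).
\]
The known averages are $\av{p_1}\simeq1/\theta u-(1-\theta)/3\theta$ and $\av{p_2}\simeq2/3\theta u$. Pinning shifts them by amounts $\Delta$ and $\Delta_2$ of order $u$, and it shifts their covariances at order $u^2$. Subtracting the equations for the two guides, we find
\[
\frac{d\Delta}{du}=1-\frac{2\Delta}{u}+(1-\theta)\Big(\frac23\Delta-\Delta_2\Big)+O(u^2),\qquad
\frac{d\Delta_2}{du}=2+\frac{4\Delta}{3u}-\frac{4\Delta_2}{u}+O(u).
\]
To leading order $\Delta=u/3$ and $\Delta_2=22u/45$. The next order gives
\begin{equation}\label{wl}
\av{T(t)t}=\frac Lv\Big[\frac13-\frac{2-\beta}{30}\,\frac L\xi+\dots\Big].
\end{equation}
We recover the classical ratio $2:1$ of reflected to transmitted delay, together with its weak-localization correction.

\subsection{Energy density}

By Eq.~(\ref{w}), $w(L-z)=1-w(z)$. We measure the width $d$ of the region over which the energy density drops by
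\begin{equation}\label{ddef}
d^2=4\int_{L/2}^Ldz\,(z-\tfrac12L)\,w(z)=\frac{L^2}{4}+2\int_0^Ldz\,(z-\tfrac12L)\,w(z).
\end{equation}
This is the second moment of $-dw/dz$ about the center, if $w$ is continued by $1$ to the left of the sample and by $0$ to the right.

The covariance $K$ in Eq.~(\ref{K}) is symmetric in $u_1,u_2$, because $Y$ and $\rho$ do not change when the sample is turned around. Its two partial derivatives are therefore $-\Phi(u_1,u_2)$ and $-\Phi(u_2,u_1)$, and it vanishes at $z=0$ and $z=L$. Equation (\ref{w}) becomes $w=\frac12-(\xi/4N)\,dK/dz$. An integration by parts in Eq.~(\ref{ddef}) gives $d^2=L^2/4+(\xi v/2N)\cov(Y,t_W)$. With Eqs.~(\ref{Rcov}) and (\ref{main}) we obtain the exact sum rule
\begin{equation}\label{width}
d^2=\frac{\xi^2}{2}\int_0^{L/\xi}du\,\Delta(u),\qquad\text{or}\qquad
\frac{\partial(d^2)}{\partial L}=\frac v2\,\av{T(t)t}.
\end{equation}
In the diffuse regime this gives $d^2=L^2/12$, the value for a linear profile. In the localized regime Eq.~(\ref{plateau}) gives
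\begin{equation}\label{widthloc}
d^2=\tfrac12L\xi+O(\xi^2)
\end{equation}
for all $N$ and $\beta$. The step becomes sharp on the scale of $L$, but it broadens without limit on the scale of $\xi$.

\subsection{Comparison with the self-consistent theory}

The self-consistent theory describes a thick guide with $\beta=1$. We measure $z$ in units of $\xi$, rescale $s$, and neglect the extrapolation length. The equations used in Ref.~\cite{vsp} then read $(s-\partial_zD\partial_z)G=\delta(z-z')$ and $1/D=1+G(z,z)$. Let $B=\int_0^udz/D$ be the optical thickness and $X=B^{-1}\int_0^zdz'/D$. At $s=0$,
\[
G=B\gamma,\quad \gamma=\min(X,X')-XX',\quad D=\frac{1}{1+BX(1-X)},\quad w=1-X,\quad u=B\int_0^1D\,dX .
\]
The conductance is proportional to $1/B=(1-u/6+\dots)/u$. The DMPK result is $(2/u)(1-u/6+\dots)$, so the two theories are compared at the same $\xi$.

To first order in $s$, the absorbed flux is $su/2$ and the transmitted flux is
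\[
\frac1B-s\int_0^udz\,w(1-w)=\frac1B-s\Big(1-\frac uB\Big).
\]
The thickness $B$ also depends on $s$. At fixed $B$ and $X$, the return probability $G(z,z)$ changes by $-sB^3\int dX'D(X')\gamma^2$. Keeping $u$ fixed then requires $dB/ds=-B^4Q_2/Q_1$, where $Q_1=\int dX\,D^2$ and $Q_2=\iint dX\,dX'\,D(X)^2D(X')\gamma^2$. Normalizing the total delay to $L/v$, we get
\begin{equation}\label{sc}
\av{T(t)t}_{\rm SC}=\frac{2\xi}{v}\Big[1-\frac uB-\frac{B^2Q_2}{Q_1}\Big].
\end{equation}
Without the last term this is the formula of Ref.~\cite{vsp}, which treats $D$ as static.

For small $u$ we have $1-u/B=u/6-u^2/180+\dots$, $Q_1\to1$ and $Q_2\to1/90$. For large $u$ we have $u/B\to0$ and $BQ_1\to2$. By monotone convergence,
\[
B^3Q_2\to2\int_0^1dX'\int_{X'}^1dX\,\frac{X'}{X^2(1-X')}=2,
\]
so the last term in Eq.~(\ref{sc}) cancels the plateau. The profile near the center tends to the solution of $dX/dz=X(1-X)$, whose width is $\pi\xi/\sqrt3$. The three predictions are:

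\begin{center}
\begin{tabular}{lccc}
\hline\hline
 & \quad$v\av{T(t)t}/\xi$, $u\ll1$\quad & \quad$v\av{T(t)t}/\xi$, $u\to\infty$\quad & \quad$d$, $u\to\infty$\\
\hline
Self-consistent, static $D$ \cite{vsp} & $u/3-u^2/90$ & $2$ & $\pi\xi/\sqrt3$\\
Self-consistent, dynamic $D$ & $u/3-u^2/30$ & $0$ & $\pi\xi/\sqrt3$\\
Exact, $\beta=1$ & $u/3-u^2/30$ & $1$ & $\sqrt{L\xi/2}$\\
\hline\hline
\end{tabular}
\end{center}

The dynamic theory is correct to one loop, so its agreement with Eq.~(\ref{wl}) is an independent check of Eq.~(\ref{main}). The saturation predicted in Ref.~\cite{vsp} is real, but neither version of the theory gives its height.

\section{Examples in closed form}

\subsection{Delay for a single mode}

For $N=1$ we have $\xi=\ell$, $Y=-\ln T$, and $t_W=d\phi_T/d\omega$ with $\phi_T$ the transmission phase. The pinned guide is transparent, so Eq.~(\ref{master}) becomes
\begin{equation}
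\Big\langle T^\nu\,\frac{d\phi_T}{d\omega}\Big\rangle=\frac{\ell}{v}\,\frac{1-\av{T^\nu}}{\nu}.
\end{equation}
At $\nu=1$ this says that $\av{T(t)t}=(\ell/v)\av{R}$ for every length. It agrees with Eq.~(\ref{main}), which came from the different limit $\nu\to0$.

\subsection{Delay for broken time-reversal symmetry}

For $\beta=2$ the DMPK equation reduces to free fermions \cite{br}, and the pinned guide has the same generator as a guide with two perfectly conducting channels \cite{takane}. The spherical functions are determinants \cite{hoog}. Up to a constant independent of $x$,
\begin{equation}
F_x\propto\frac{\det[f_{x_j}(\lambda_k)]}{\prod_{j<k}(x_j^2-x_k^2)(\lambda_j-\lambda_k)},\qquad
f_x(\lambda)={}_2F_1(b+x,b-x;m+1;-\lambda).
\end{equation}
The constant function corresponds to the entries $q_l=l+\frac12$. Here $l=0,\dots,N-1$ for the ordinary guide ($m=0$) and $l=1,\dots,N-1$ for the pinned guide ($m=2$). In each case the $f_{q_l}$ are polynomials of degrees $0,\dots,n-1$.

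Multiplying this determinant by $\sum_k1/(1+\lambda_k)$ replaces one $f_{q_l}$ at a time by $f_{q_l}/(1+\lambda)$. This equals $f_{q_l}(-1)/(1+\lambda)$ plus a polynomial of lower degree, which drops out of the determinant. Replacing $f_{q_l}$ by $f_x$ produces $\Lambda_l(x)F_{l,x}$. Here $F_{l,x}$ is the spherical function with the entry $q_l$ replaced by $x$, its eigenvalue is $x^2-q_l^2$, and
\[
\Lambda_l(x)=\prod_{k\ne l}\frac{x^2-q_k^2}{q_l^2-q_k^2}.
\]

For the ordinary guide $f_{q_l}(-1)=(-1)^l$, and the Mehler-Fock formula gives
\begin{equation}\label{mf}
\frac1{1+\lambda}=\int_0^\infty d\mu\,\mathcal M(\mu)f_{i\mu}(\lambda),\qquad
\mathcal M(\mu)=\frac{2\pi\mu\tanh\pi\mu}{\cosh\pi\mu}.
\end{equation}
Using $\prod_{k\ne l}(q_k^2-q_l^2)=(-1)^l(N+l)!\,(N-1-l)!/(2l+1)$, we obtain
\begin{equation}\label{gexp}
g=\sum_{l=0}^{N-1}\int_0^\infty d\mu\,\frac{H_lP(\mu)}{\mu^2+q_l^2}\,F_{l,i\mu},
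\end{equation}
with
\begin{equation}
H_l=\frac{(2l+1)\,N!\,(N-1)!}{(N+l)!\,(N-1-l)!},\qquad
P(\mu)=2\mu\tanh(\pi\mu)\,\frac{|\Gamma(N+\frac12+i\mu)|^2}{N!\,(N-1)!}.
\end{equation}
The average of Eq.~(\ref{gexp}) is the known mean conductance \cite{zirn,frahm}.

For the pinned guide $f_{q_l}(-1)=2(-1)^{l-1}/[l(l+1)]$ and $\Lambda_l^*(x)=\Lambda_l(x)\,l(l+1)/(x^2-\frac14)$. We apply the operation $f\mapsto-\lambda^{-2}\int_0^\lambda\lambda'f'(\lambda')\,d\lambda'$ to Eq.~(\ref{mf}). In terms of the functions with $m=2$, among which $f_{1/2}=2[\lambda-\ln(1+\lambda)]/\lambda^2$, the result is
\[
\frac1{1+\lambda}=\frac12f_{1/2}+\frac12\int_0^\infty d\mu\,(\mu^2+\tfrac14)\,\mathcal M(\mu)f_{i\mu}.
\]
The integral gives $g-1$ exactly the coefficients of Eq.~(\ref{gexp}) for $l\ge1$, with the same eigenvalues. These terms cancel in $\Delta$. Since $\Lambda_l^*(\frac12)=(-1)^{l-1}H_l$, the remaining terms of $g-1$ are $H_lF_{l,1/2}/[l(l+1)]$. Hence
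\begin{equation}\label{unit}
\av{T(t)t}=\frac\xi v\bigg[1+\sum_{l=1}^{N-1}\frac{H_l\,e^{-l(l+1)u}}{l(l+1)}
-\int_0^\infty d\mu\,\frac{P(\mu)\,e^{-(\mu^2+1/4)u}}{\mu^2+\frac14}\bigg].
\end{equation}
This covers the ballistic, diffuse and localized regimes for any $N$. For a thick guide, $H_l\to2l+1$ and $P\to2\mu\tanh\pi\mu$. The plateau is approached from below as $u^{-3/2}e^{-u/4}$, so the rate in Eq.~(\ref{plateau}) cannot be improved.

\subsection{Energy profile for broken time-reversal symmetry}

We insert Eq.~(\ref{gexp}) into Eq.~(\ref{insg}) and use Eq.~(\ref{shift}) with $\nu=0$, so that $a=\frac12-N$. Most shifts do not contribute. The product $\Pi_{j\sigma}$ vanishes when an entry moves onto another one. The factor $a+x_j$ vanishes when $q_{N-1}$ moves up, and the eigenvalue does not change when $q_0$ moves down. Two kinds of shift remain: $i\mu\to i\mu+\sigma$, and the move of the vacancy from $q_l$ to $q_l+\sigma$. If $E$ and $E'$ are the eigenvalues before and after the shift, the products telescope to
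\[
C=\frac{N+\frac12+i\sigma\mu}{4i\sigma\mu}\,\frac{E}{E'}\qquad\text{and}\qquad
C=\frac{N-\frac12-\sigma q_l}{4\sigma q_l}\,\frac{E}{E'},
\]
respectively. Since $E=-(\mu^2+q_l^2)$, we find
\begin{equation}\label{profile}
\Phi(u_1,u_2)=\sum_{l=0}^{N-1}H_l\int_0^\infty d\mu\,P(\mu)\,e^{-(\mu^2+q_l^2)u}\sum_{\sigma=\pm1}\big[\mathcal A_l(i\sigma\mu)+\mathcal B_\mu(\sigma q_l)\big],
\end{equation}
where
\[
\mathcal A_l(x)=\frac{(1+2x)(2N+1+2x)}{8x\,[(1+x)^2-q_l^2]}\,e^{(1+2x)u_2},\qquad
\mathcal B_\mu(q)=\frac{(1+2q)(2N-1-2q)}{8q\,[\mu^2+(1+q)^2]}\,e^{-(1+2q)u_2}.
\]
Equations (\ref{w}) and (\ref{profile}) give the energy density at every depth. They extend the single-mode profile of Ref.~\cite{gazaryan} to any $N$.

Let $u\to\infty$ at fixed $N$, with $z-L/2$ of order $\sqrt{L\xi}$. All terms in Eq.~(\ref{profile}) are then exponentially small except those with $\mathcal A_0$. We combine these into one integral over the real $\mu$ axis and put $i\mu=\eta-\frac12$. The exponent becomes $\eta^2u+\eta(u_2-u_1)$. In the strip $0\le\re\eta\le\frac12$ the prefactor has only the simple pole $N/\pi\eta$. Moving the contour to $\re\eta=u^{-1/2}$ gives $\Phi\to N\erfc[(u_1-u_2)/2\sqrt u]$, and therefore
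\begin{equation}\label{erfc}
w(z)\to\frac12\erfc\frac{z-L/2}{\sqrt{L\xi}},
\end{equation}
in agreement with Eq.~(\ref{widthloc}).

One might hope to repair the static diffusion model by choosing $D(z)$ so as to reproduce Eq.~(\ref{erfc}). Any such model gives $\av{T(t)t}=(2/v)\int_0^Ldz\,w(1-w)$, which would then grow at least as fast as a constant times $\sqrt{L\xi}/v$ instead of saturating. No frequency-independent diffusion coefficient can thus account for both the stored energy and the delay time.

\section{Conclusions}

We have calculated how the delay time of a quasi-1D disordered guide is divided between transmission and reflection, without approximation within the DMPK model. The answer, Eq.~(\ref{main}), is a difference of two stationary conductances. It follows from the more general relation (\ref{cond}) between the density of states and the transmission determinant. For every number of modes and every symmetry class, the weighted delay of localized waves in transmission saturates at $\xi/v$ and the energy density drops over a length $\sqrt{L\xi/2}$. For $\beta=2$, and for a single mode, the delays and the profile reduce to single integrals. For $\beta=1,4$ with $N>1$ the identity and the bounds hold as stated, but we have not evaluated $\av{g}_*$ in closed form. Resonant scatterers, imperfect contacts and 3D slabs lie outside the model. It would be interesting to know whether higher time moments of the transmitted pulse admit a similar reduction to stationary quantities.

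\end{document}
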